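\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Cp}{\mathrm{Cap}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The graded Artin--Procesi theorem]{Generic $G$-graded Azumaya algebras and the graded Artin--Procesi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
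Let $G$ be any group, $F$ any field, and $A$ a unital $G$-graded simple algebra with $e$-center $F$ and finite dimensional homogeneous components. We prove the graded Artin--Procesi theorem: a unital graded algebra is a form of $A$ over its $e$-center if and only if it satisfies the graded identities of $A$ and no nonzero graded image of it satisfies more. Multilinear identities suffice, in every characteristic.

We deduce that $A$ has a generic $G$-graded Azumaya algebra, which specializes to all forms of $A$ over Noetherian rings of a prescribed dimension. If $A$ is associative and finite dimensional, the $e$-center of the generic algebra can be taken smooth and affine. This extends a theorem of Aljadeff and Karasik, which concerns finite groups, characteristic zero and forms over fields.
\end{abstract}

\maketitle

\section{Introduction}

Crossed products and symbol algebras are central simple algebras equipped with a group grading. Over an algebraic closure they become graded matrix algebras. One is thus led to study the forms of a given graded simple algebra, and to look for one form which specializes to all the others. In the ungraded case such an object is a central localization of the algebra of generic matrices. This rests on the theorem of Artin and Procesi (\cite{Art}, \cite{Pro}), which recognizes Azumaya algebras by their polynomial identities.

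Aljadeff and Karasik \cite[Theorem 1.1]{AK} constructed the graded counterpart for a finite group $G$ and a finite dimensional associative algebra over an algebraically closed field of characteristic zero. They left two problems open. The first is the graded Artin--Procesi theorem itself, and in particular whether the condition on identities implies the correspondence of ideals \cite[Remark 1.3]{AK}. The second, raised in their final remarks, is positive characteristic. We solve both, for an arbitrary group.

Let us fix the terminology. Rings and algebras are nonzero and unital. Graded algebras need not be associative, while ``commutative ring'' has its usual meaning. The \emph{$e$-center} $Z(B)_e$ of a $G$-graded ring $B$ consists of the elements of $B_e$ which commute and associate with everything. Polynomials are $G$-homogeneous, in $G$-homogeneous variables, and have no constant term. If $B$ is an algebra over a commutative ring $C$, an \emph{identity} of $B$ is a polynomial over $C$ which vanishes on $B\otimes_CT$ for all commutative $C$-algebras $T$. We write $Id_C(B)$ for the set of identities. For multilinear polynomials, or if $C$ is an infinite field, this is the same as vanishing on $B$.

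Throughout, $G$ is a group, $F$ is a field and $k$ is a subfield of $F$. We let $A$ be a $G$-graded simple algebra with $e$-center $F$ such that $d_g=\dim_FA_g$ is finite for every $g\in G$.

\begin{defn}
A graded algebra $B$ over a commutative $k$-algebra $T$ is a \emph{form of $A$ over $T$} if $B\otimes_TS\cong A\otimes_FS$ as graded $S$-algebras, for some commutative $T\otimes_kF$-algebra $S$ which is faithfully flat over $T$. A \emph{specialization} of a $T$-algebra $B$ is an algebra $B\otimes_TT'$, where $T\to T'$ is a homomorphism of commutative rings.
\end{defn}

If $T$ is a field we may take $S$ to be a field, and we get the forms considered in \cite{AK}. Our main result is the following.

\begin{thm}\label{main}
For every $m\geq0$ there is an $e$-central localization $\U=\U_m$ of a relatively free $G$-graded $k$-algebra of $A$, with $e$-center $R$, such that:
\begin{enumerate}
\item $R$ is an integrally closed domain.
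\item $Id_k(\U)=Id_k(A)$.
\item $Id_k(B)=Id_k(A)$ for every nonzero graded homomorphic image $B$ of $\U$.
\item The maps $I\mapsto I\U$ and $J\mapsto J\cap R$ are mutually inverse bijections between the ideals of $R$ and the graded ideals of $\U$.
\item Every specialization of $\U$ is a form of $A$. Conversely, if $T$ is semilocal, or Noetherian of Krull dimension at most $m$, then every form of $A$ over $T$ is a specialization of $\U$ along a $k$-algebra homomorphism $R\to T$.
\end{enumerate}
If $A$ is associative and finite dimensional, we may require in addition:
\begin{enumerate}
\item[(6)] $\U_m$ is obtained from a finitely generated relatively free algebra by inverting one polynomial with integer coefficients, and $R$ is a smooth affine $k$-algebra. Every form of $A$ over any commutative $k$-algebra is a specialization of $\U_m$ for all large $m$.
\end{enumerate}
\end{thm}

\begin{rem}
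Parts (1)--(5) contain the five parts of \cite[Theorem 1.1]{AK}. The parameter $m$ cannot be removed: Theorem \ref{nouniversal} determines the few finite dimensional associative algebras for which one form specializes to all forms over all rings. In Theorem \ref{integral} we carry out the construction over $\Z$.
\end{rem}

We derive Theorem \ref{main} from the graded Artin--Procesi theorem. For $g\in G$ and $n\geq1$ let $\Cp_{g,n}$ be the set of \emph{Capelli polynomials}
$$\sum_{\sigma\in Sym(n)}(-1)^\sigma M(x_{\sigma(1)},\ldots,x_{\sigma(n)},y_1,\ldots,y_r),$$
where $M$ is a multilinear monomial, the $x_i$ have degree $g$, and the $y_j$ have arbitrary degrees. An associative ring $B$ satisfies $\Cp_{g,n}$ exactly when $\sum(-1)^\sigma x_{\sigma(1)}y_1\cdots y_{n-1}x_{\sigma(n)}=0$ for all $x_i\in B_g$ and $y_j\in B$.

\begin{thm}\label{AP}
The following conditions on a $G$-graded $k$-algebra $B$ are equivalent.
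\begin{enumerate}
\item $B$ satisfies the identities of $A$ over $k$, and no nonzero graded homomorphic image of $B$ satisfies more.
\item The same holds with multilinear identities in place of identities.
\item $B$ is a form of $A$ over $Z(B)_e$.
\end{enumerate}
They imply the correspondence between graded ideals of $B$ and ideals of $Z(B)_e$. If $A$ is associative and finite dimensional, they are also equivalent to:
\begin{enumerate}
\item[(4)] $B$ satisfies the multilinear identities of $A$, and for each $g$ with $d_g>0$ no nonzero graded homomorphic image of $B$ satisfies $\Cp_{g,d_g}$.
\end{enumerate}
\end{thm}

There is also a version for rings, which involves neither $A$ nor a ground field. Let $\dd=(d_g)_{g\in G}$ be any family of nonnegative integers with $d_e\geq1$.

\begin{defn}
A $G$-graded algebra $B$ over a commutative ring $R$ is \emph{graded Azumaya of rank $\dd$} if each $B_g$ is a finitely generated projective $R$-module of constant rank $d_g$, and every $R$-linear map $B_g\to B_h$ is a sum of compositions of left and right multiplications by homogeneous elements.
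\end{defn}

For trivial $G$ and associative $B$ this is the usual notion. Compare \cite{Wis} for ungraded nonassociative algebras.

\begin{thm}\label{capelli}
A $G$-graded ring $B$ is graded Azumaya of rank $\dd$ over its $e$-center if and only if the following hold for every $g\in G$.
\begin{enumerate}
\item $B$ satisfies $\Cp_{g,d_g+1}$.
\item If $d_g>0$, no nonzero graded homomorphic image of $B$ satisfies $\Cp_{g,d_g}$.
\end{enumerate}
\end{thm}

In positive characteristic the identities of an algebra need not follow from its multilinear identities. The next theorem removes this obstacle.

\begin{thm}\label{multilinear}
Let $C$ be a commutative ring, and let $B$ and $B'$ be graded Azumaya algebras of the same rank over two commutative $C$-algebras. If $B'$ satisfies the multilinear identities of $B$ over $C$, then $Id_C(B)\subseteq Id_C(B')$.
\end{thm}

We comment on earlier work. Generic algebras for twisted group algebras and twisted Hopf algebras were constructed in \cite{AHN} and \cite{AKas}. Meir \cite{Meir} obtained a generic form of any finite dimensional structure in characteristic zero by Tannakian methods. First \cite{Fi} constructed torsors under linear algebraic groups which are versal for affine schemes of bounded dimension. The last two constructions do not go through relatively free algebras. That identities determine a finite dimensional simple algebra over an algebraically closed field is a theorem of Razmyslov \cite{Raz}; for graded algebras see \cite{AH} and \cite{BY}. Theorem \ref{AP} extends it to forms over rings.

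The proof of Theorem \ref{capelli} combines the traces of Razmyslov and Zubrilin (\cite{Raz}, \cite{Zub}) with the dual basis proof of the classical theorem (see \cite{Row}). We claim no novelty for its ungraded case. The use of Steinberg modules in the proof of Theorem \ref{multilinear} is borrowed from \cite[Section 3.3]{CEH}.

The paper is organized as follows. Section 2 recalls presentations of graded simple algebras and shows that a smallest field of definition need not exist. Section 3 proves Theorem \ref{capelli}. Section 4 proves Theorem \ref{multilinear} and the general part of Theorem \ref{AP}. The algebra $\U$ is constructed in Section 5. Section 6 contains the refinements for finite dimensional associative algebras.

\section{Field of definition}\label{sec:def}

Let $\Lambda$ be a commutative ring, $H$ a finite subgroup of $G$, $\alpha$ a $2$-cocycle of $H$ with values in $\Lambda^*$, and $(g_1,\ldots,g_n)\in G^n$. We call the algebra
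$$\Lambda^\alpha H\otimes_\Lambda M_n(\Lambda),\qquad \deg(u_h\otimes e_{ij})=g_i^{-1}hg_j,$$
\emph{standard}. Conjugating $H$, we may assume $g_1=e$. A standard algebra is graded Azumaya. Indeed, a basis element of given degree is determined by $(i,j)$. Hence $x\mapsto(u_{h'}u_h^{-1}\otimes e_{i'i})\,x\,(1\otimes e_{jj'})$ sends $u_h\otimes e_{ij}$ to $u_{h'}\otimes e_{i'j'}$ and kills the other basis elements of the same degree.

Over an algebraically closed field $F$ of any characteristic, every finite dimensional associative graded simple algebra $A$ is standard (\cite[Sections 2.1--2.2]{EK}; see also \cite{BSZ}). Since $\alpha^{|H|}$ is a coboundary and $F^*$ is divisible, we may assume the values of $\alpha$ are powers of a root of unity $\zeta$. So for every subring $C$ of $F$,
\begin{equation}\label{model}
A\cong A_0\otimes_{C[\zeta]}F,\qquad A_0\text{ standard over }C[\zeta].
\end{equation}

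It is stated in \cite[Theorem 1.5(1)]{AK} that in characteristic zero there is a smallest subfield over which $A$ is defined. The following example shows that this is not always so. For this reason we never assume that $A$ is defined over $k$.

\begin{prop}
There is a complex matrix algebra, graded by a finite group, which is defined over $\Q(\sqrt{-3})$ and over $\Q(\sqrt{-1})$, but not over $\mathbb R$ and hence not over $\Q$.
\end{prop}

\begin{proof}
Let $H=\langle x\rangle\times\langle y\rangle\cong(\Z/3)^2$ and $G=H\rtimes\langle t\rangle$, where $t$ has order $4$, centralizes $x$ and inverts $y$. Let $\omega$ be a primitive cube root of unity. Let $\mathbb C^\alpha H$ be generated by $u=u_x$ and $v=u_y$ with $u^3=v^3=1$ and $uv=\omega vu$. Take the standard algebra $A$ with $g_i=t^i$, $i\in\Z/4$. It is isomorphic to $M_{12}(\mathbb C)$ and is defined over $\Q(\omega)=\Q(\sqrt{-3})$.

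The field $E=\Q(\sqrt{-1},\sqrt[4]{-3})$ is cyclic of degree $4$ over $\Q(\sqrt{-1})$, and a generator $\sigma$ of the Galois group inverts $\omega$. The rules $u\mapsto u$, $v\mapsto v^{-1}$, $e_{ij}\mapsto e_{i+1,j+1}$ define a $\sigma$-semilinear graded automorphism of order $4$ of the standard algebra over $E$. By Galois descent $A$ is defined over $\Q(\sqrt{-1})$.

Now let $\theta$ be any antilinear graded automorphism of $A$. It permutes the primitive idempotents $e_{ii}$ of $A_e$. Since $e_{ii}A_te_{jj}\neq0$ exactly when $j=i+1$, there is $s$ with $\theta(e_{ii})=e_{i+s,i+s}$ for all $i$. For $a\in e_{ii}A_xe_{ii}$ and $b\in e_{ii}A_ye_{ii}$ we have $ab=\omega^{(-1)^i}ba$. Applying $\theta$, we see that $s$ is odd. Hence $\theta^2\neq1$, and $A$ has no real form.
\end{proof}

\section{Graded Azumaya algebras}

Being graded Azumaya of rank $\dd$ is preserved by extension of scalars and descends along faithfully flat extensions. This is because both $\Hom_R(B_g,B_h)$ and the span of the compositions of multiplications are compatible with extension of scalars.

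\begin{lem}\label{basic}
\begin{enumerate}
\item If $B$ is graded Azumaya over $R$ then $R=Z(B)_e$. The maps $I\mapsto IB$ and $J\mapsto J\cap R$ are mutually inverse bijections between ideals of $R$ and graded ideals of $B$.
\item The algebra $A$ is graded Azumaya of rank $(d_g)$ over $F$. Hence so is every form of $A$, over its ring of scalars.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $d_e\geq1$, the element $1$ is nonzero in $B_e/\m B_e$ for every maximal ideal $\m$. So there is an $R$-linear map $\epsilon:B_e\to R$ with $\epsilon(1)=1$. This shows that $R\subseteq B_e$ and $IB\cap R=I$. Every linear map $B_g\to R\subseteq B_e$ is a sum of compositions of multiplications. Hence $\epsilon(z)=z\epsilon(1)=z$ for $z\in Z(B)_e$. Finally, let $J$ be a graded ideal and $b\in J_g$. A dual basis gives $b=\sum\lambda_i(b)a_i$, and $\lambda_i(b)\in J\cap R$.

(2) $A$ is a simple module over the ring generated by the multiplications and the projections onto the $A_g$. An endomorphism $\theta$ of this module satisfies $\theta(ab)=a\theta(b)=\theta(a)b$, so it is multiplication by $\theta(1)\in Z(A)_e=F$. Now apply Jacobson's density theorem to the finite dimensional subspace $A_g$.
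\end{proof}

By a \emph{generalized polynomial} over a graded ring $B$ we mean a $G$-homogeneous integer combination of monomials in some variables and in symbols for homogeneous elements of $B$, each variable occurring exactly once in each monomial. It is \emph{alternating} in $n$ variables of degree $g$ if every transposition of these changes its sign. Since $Sym(n)$ permutes the monomials freely, it is then an integer combination of members of $\Cp_{g,n}$ in which the $y_j$ are replaced by other variables or by symbols.

The values of $\Cp_{g,n}$ span a graded ideal. So, with $d=d_g>0$, condition (2) of Theorem \ref{capelli} says that
\begin{equation}\label{one}
1=\sum_ju_j(a^j),\qquad a^j=(a^j_1,\ldots,a^j_d)\in B_g^d,
\end{equation}
for finitely many alternating generalized polynomials $u_j(x_1,\ldots,x_d)$ of degree $e$.

In the next three lemmas we fix $g$ and $d\geq1$, and assume that $B$ satisfies $\Cp_{g,d+1}$ and \eqref{one}. We put $R=Z(B)_e$. The variables $x_i,z_i,t$ have degree $g$, and $x=(x_1,\ldots,x_d)$.

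\begin{lem}\label{exchange}
Let $P(x;z_1,\ldots,z_s)$, $s\leq d$, be a generalized polynomial alternating in the $x_i$ and in the $z_i$. Then on $B$
$$P(x;z)=\sum_{i_1<\cdots<i_s}P_{i_1\ldots i_s}(x;z),$$
where $P_{i_1\ldots i_s}$ is obtained from $P$ by interchanging $x_{i_l}$ and $z_l$ for $l=1,\ldots,s$.
\end{lem}

\begin{proof}
Let $X$ and $Z$ be the two sets of variables. For a permutation $\sigma$ of $X\cup Z$, the polynomial $(-1)^\sigma\sigma P$ depends only on $Y=\sigma(X)$. Call it $P_Y$. For $Z'\subseteq Z$ the sum of the $P_Y$ with $Y\subseteq X\cup Z'$ is alternating in $X\cup Z'$. It therefore vanishes on $B$, unless $Z'$ is empty, when it equals $P$. By inclusion and exclusion, $\sum_{Y\supseteq Z}P_Y=(-1)^sP$ on $B$. The terms on the left are the $(-1)^sP_{i_1\ldots i_s}$.
\end{proof}

An \emph{operator} is a generalized polynomial $\phi(t)$ of degree $g$. If $P$ is alternating in $x$, then so is
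$$\delta_\phi P=\delta^x_\phi P=\sum_{i=1}^dP(x_1,\ldots,\phi(x_i),\ldots,x_d;\ldots).$$
Define the \emph{trace} of $\phi$ by $\tau(\phi)=\sum_j(\delta_\phi u_j)(a^j)\in B_e$.

\begin{lem}\label{trace}
We have $\tau(\phi)\in R$. Moreover $\tau(\phi)u(a)=(\delta_\phi u)(a)$ for every alternating generalized polynomial $u(x)$ and every $a\in B_g^d$.
\end{lem}

\begin{proof}
Let $Q(x;z)$ be alternating in two sets of $d$ variables. Lemma \ref{exchange} gives $Q(x;z)=Q(z;x)$ on $B$. Applying this first to $\delta^x_\phi Q$ and then to $Q$, we get $\delta_\phi^xQ=\delta_\phi^zQ$ on $B$. Now let $P(x;y)$ be alternating in $x$, with $y$ of degree $e$. Take $Q=P(x;u_j(z))$, evaluate at $(a,a^j)$ and sum over $j$. The result is
$$P(a;\tau(\phi))=(\delta_\phi P)(a;1).$$
Let $L(y)$ be a commutator or an associator of $y$ with homogeneous elements, so that $L(1)=0$. With $P=u_j(x)L(y)$ we get $u_j(a^j)L(\tau(\phi))=0$. Summing over $j$ gives $L(\tau(\phi))=0$, so $\tau(\phi)\in R$. The second assertion is the case $P=u(x)y$.
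\end{proof}

\begin{lem}\label{dual}
There are alternating generalized polynomials $v_j(x)$ with values in $R$ such that $\sum_jv_j(a^j)=1$ and
\begin{equation}\label{cramer}
v_j(a^j)\,b=\sum_{i=1}^dv_j(a^j_1,\ldots,a^j_{i-1},b,a^j_{i+1},\ldots,a^j_d)\,a^j_i\qquad(b\in B_g).
\end{equation}
\end{lem}

\begin{proof}
The trace depends only on the map defined by $\phi$ and is $R$-linear in it. Hence the set $J$ of all traces is an ideal of $R$.

We claim that $JB=B$. Let $u(x)$ and $w(x)$ be alternating, of degrees $e$ and $g$ respectively. Given $b_2,\ldots,b_d\in B_g$, put $\phi(t)=w(t,b_2,\ldots,b_d)$. Apply Lemma \ref{exchange} with $s=d-1$ to $u(w(x),z_1,\ldots,z_{d-1})$, and then Lemma \ref{trace}. We obtain
$$u(w(a),b_2,\ldots,b_d)=\sum_i(-1)^{i-1}u(\phi(a_i),a_1,\ldots,\widehat{a_i},\ldots,a_d)=\tau(\phi)u(a).$$
Every $b_1\in B_g$ is a sum of elements $w(a)$, since $b_1=\sum b_1u_j(a^j)$. So all values of $u$ lie in $JB$, and the claim follows from \eqref{one}.

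For any operator $\phi$ put
$$v_j(x)=\tau\bigl(t\mapsto u_j(x)\phi(t)\bigr).$$
By the definition of $\tau$ this is an alternating generalized polynomial. Its values lie in $R$, and $\sum v_j(a^j)=\tau(\phi)$. Lemma \ref{exchange} with $s=1$, applied to $v_j(x)z_1$, gives \eqref{cramer}. Summing \eqref{cramer} over $j$ shows that $B_g=JB_g$ is generated over $R$ by the finitely many $a^j_i$. It is a faithful module by \eqref{one}. So $J=R$ by the determinant trick, and we may choose $\phi$ with $\tau(\phi)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{capelli}]
Assume (1) and (2). If $d_g=0$ then $B_g=0$ by (1). Otherwise Lemma \ref{dual} gives $b=\sum_{i,j}\lambda_{ij}(b)a^j_i$ for $b\in B_g$, where the $\lambda_{ij}$ are generalized polynomials with values in $R$. Thus $B_g$ is finitely generated projective. Any $R$-linear map $\psi:B_g\to B_h$ is given by the generalized polynomial $\sum\lambda_{ij}(t)\psi(a^j_i)$, so it is a sum of compositions of multiplications. If $\m$ is a maximal ideal of $R$, then $v_j(a^j)\notin\m$ for some $j$. The elements $a^j_1,\ldots,a^j_d$ span $B_g/\m B_g$ by \eqref{cramer}, and they are independent there because $v_j$ is alternating. So $B_g$ has rank $d_g$.

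Conversely, let $B$ be graded Azumaya of rank $\dd$, and put $d=d_g$. Condition (1) holds since $\bigwedge^{d+1}B_g=0$. Let $d>0$. Linear maps $\lambda_1,\ldots,\lambda_d:B_g\to R$ are given by generalized polynomials, so $\det(\lambda_i(x_j))$ is given by an alternating generalized polynomial. As $B_g$ is projective of rank $d$, the values of these determinants generate the unit ideal of $R$. This proves \eqref{one}.
\end{proof}

\section{Identities and forms}

In characteristic zero an identity is recovered from its linearization because every symmetric tensor is a symmetrization. We first prove an integral substitute for this fact.

Let $V=\Z^d$ and let $TS^n(V)\subseteq V^{\otimes n}$ be the group of symmetric tensors. A \emph{contraction} $V^{\otimes(n+ds)}\to V^{\otimes n}$ is an integer combination of maps $(\mathrm{id}^{\otimes n}\otimes\det^{\otimes s})\circ\sigma$. Here $\sigma$ permutes the factors, and $\det:V^{\otimes d}\to\Z$ is the determinant.

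\begin{lem}\label{contraction}
$TS^n(V)$ is a sum of images of contractions.
\end{lem}

\begin{proof}
We may assume $d\geq2$. By the first fundamental theorem over $\Z$ \cite[Section 3]{DP}, the $SL_d$-invariants of vectors and covectors are generated by the pairings and the two kinds of determinants. A product of determinants of different kinds is a determinant of pairings. So every nonzero $SL_d$-map $V^{\otimes N}\to V^{\otimes n}$ with $N\geq n$ is a contraction. Composing with the surjection $\mathrm{id}\otimes\det$ increases $N$ and does not change the image. It thus suffices to show that $K=TS^n(V)$ equals the sum $K'$ of the images of all $SL_d$-maps $V^{\otimes N}\to K$. We show that $K=K'+pK$ for every prime $p$.

A bar denotes extension of scalars to $\overline{\mathbb F}_p$. Let $\nabla(\lambda)$ and $\Delta(\lambda)$ be the induced and the Weyl module of $SL_d$ with dominant highest weight $\lambda$. Call a module \emph{good} if it is filtered by modules $\nabla(\lambda)$. We use the following facts from \cite{Jan}.
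\begin{enumerate}
\item[(a)] If $\lambda$ and $\lambda+\nu$ are dominant for all weights $\nu$ of $M$, then $M\otimes\nabla(\lambda)$ is good (the tensor identity I.3.6 and Kempf's theorem II.4.5).
\item[(b)] If $\lambda=(p^r-1)\rho$, where $\rho$ is the sum of the fundamental weights, then $\Delta(\lambda)\cong\nabla(\lambda)$ is self-dual (II.3.18--19).
\item[(c)] Tensor products of good modules are good (II.4.21). Dually, $\bar V^{\otimes N}$ is filtered by Weyl modules.
\item[(d)] $\Ext^1(\Delta(\lambda),\nabla(\mu))=0$ and $\dim\Hom(\Delta(\lambda),\nabla(\mu))=\delta_{\lambda\mu}$ (II.4.13).
\item[(e)] $\nabla(\lambda)\otimes\nabla(\mu)$ maps onto $\nabla(\lambda+\mu)$ (II.14.20). The fundamental modules are the $\bigwedge^i\bar V$, so each $\nabla(\lambda)$ is a quotient of some $\bar V^{\otimes N}$.
\end{enumerate}
Choose $p^r>n$, and let $St$ be the integral Weyl module of highest weight $(p^r-1)\rho$. The lattice $L=K\otimes St\otimes St^*$ maps onto $K$ by evaluation. By (a), (b) and (c), $\bar L$ is good. By (c), (d), (e) and induction on the length of a filtration, every good module is a sum of images of the modules $\bar V^{\otimes N}$.

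It remains to lift the maps $\bar V^{\otimes N}\to\bar L$ to $\Z$. By (c) and (d), the dimension of $\Hom_{SL_d}(\bar V^{\otimes N},\bar L)$ is computed from the two characters by the same formula as in characteristic zero. So it equals the rank of $\Hom_{SL_d}(V^{\otimes N},L)$. The latter group is a direct summand of $\Hom_\Z(V^{\otimes N},L)$, so its reduction embeds in the former space and hence equals it. Therefore the images of the integral maps $V^{\otimes N}\to L$ span $L/pL$, and $K=K'+pK$.
\end{proof}

Fix $C$ and $\dd$. Let $B$ be graded Azumaya of rank $\dd$ over a commutative $C$-algebra, and suppose its components are free. A \emph{basis} of $B$ is a choice of an ordered basis $b^g=(b_1^g,\ldots,b^g_{d_g})$ of each $B_g$. A \emph{generic element} of degree $g$ is $\sum_it_ib^g_i$, with new commuting indeterminates $t_i$. Let $C[W]$ be the polynomial ring with one indeterminate for each structure constant. Let $\I(B)\subseteq C[W]$ be the ideal of polynomials which vanish on the structure constants of every scalar extension of $B$, in every basis.

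\begin{prop}\label{orbit}
Let $B$ and $B'$ be as in Theorem \ref{multilinear}, with free components. If $B'$ satisfies the multilinear identities of $B$, then $\I(B)\subseteq\I(B')$.
\end{prop}

\begin{proof}
Fix bases of $B$ and $B'$. A \emph{bracket} of degree $g$, where $d_g>0$, is a symbol $[M_1,\ldots,M_{d_g}]$ whose entries are monomials of degree $g$. We evaluate it as the determinant with respect to the fixed basis. A \emph{bracket expression} is a $C$-linear combination of products of $N\geq1$ brackets, in which the $l$th bracket has the same degree $g_l$ in all the products.

\emph{Step 1: A multilinear bracket expression $q$ which vanishes on $B$ vanishes on $B'$.}
For each $l$ choose a Capelli polynomial $u_l(x;y^l)\in\Cp_{g_l,d_{g_l}}$ of degree $e$, with new variables $y^l$. In each term of $q$ replace the $l$th bracket $[M_1,\ldots]$ by $u_l(M_1,\ldots;y^l)$, and multiply from left to right. This gives a multilinear polynomial $\hat q$ over $C$. On either algebra
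$$\hat q=q\cdot u_1(b^{g_1};y^1)\cdots u_N(b^{g_N};y^N),$$
where $(b^g)$ is its fixed basis. So $\hat q$ is an identity of $B$, and hence of $B'$. By \eqref{one}, for each $l$ the element $1\in B'$ is a linear combination of the elements $u_l(b^{g_l};y^l)$, as $u_l$ and the values of $y^l$ vary. Hence $q$ vanishes on $B'$.

\emph{Step 2: A bracket expression $q$ which vanishes on generic elements of $B$ vanishes on generic elements of $B'$.}
Passing to components, we may assume $q$ is homogeneous of degree $n_x\geq1$ in each of its variables $x$. In each term replace the occurrences of $x$ by $n_x$ distinct variables. We get a multilinear bracket expression $\tilde q$. On either algebra it defines a scalar valued linear map on $\bigotimes_xV_x^{\otimes n_x}$, where $V_x=\Z^{d_g}$ if $x$ has degree $g$.

For a generic vector $\xi$, the coefficients of $\xi^{\otimes n}$ span $TS^n(V)$. So $q$ vanishes on generic elements if and only if $\tilde q$ vanishes on $\bigotimes_xTS^{n_x}(V_x)$. By Lemma \ref{contraction}, this holds if and only if $\tilde q\circ\bigotimes_x\theta_x=0$ for all contractions $\theta_x$ with image in $TS^{n_x}(V_x)$. Each such composition is a multilinear bracket expression, so Step 1 applies.

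\emph{Step 3.} Let $f\in\I(B)$. If $(x^g)$ is any basis, Cramer's rule gives its structure constants as
$$[x_1^{gh},\ldots,x^g_ix^h_j,\ldots,x^{gh}_{d_{gh}}]\,/\,[x^{gh}].$$
Substitute these in $f$ and multiply by $\prod_g[x^g]^r$. Here $r$ is large, and $g$ runs over $e$ and the finitely many degrees involved in $f$. We get a bracket expression $q$. Generic determinants are not zero divisors, so $f\in\I(B)$ if and only if $q$ vanishes on generic elements of $B$. The same holds for $B'$, and Step 2 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multilinear}]
A faithfully flat extension of scalars does not change the identities. Each component becomes free over such an extension, and all of them do over the tensor product of these extensions. So we may assume the components are free. Evaluate a polynomial $f$ on generic elements, using indeterminate structure constants. The coefficients of the result generate an ideal $I_f$ of $C[W]$, and $f\in Id_C(B)$ if and only if $I_f\subseteq\I(B)$. The same holds for $B'$. Now apply Proposition \ref{orbit}.
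\end{proof}

From now on $\dd$ is the rank of $A$. Let $B$ be graded Azumaya of rank $\dd$ over a commutative $k$-algebra $R$. Consider the functor which assigns to a commutative $R\otimes_kF$-algebra $T$ the set of graded isomorphisms $B\otimes_RT\to A\otimes_FT$. It is a closed subscheme of the product, over $g\in G$, of the affine schemes of linear isomorphisms between the components. So it is represented by a ring $S(B,A)$, which a priori may be zero.

\begin{prop}\label{isom}
Suppose $B$ satisfies condition $(2)$ of Theorem \ref{AP}. Then $B$ is graded Azumaya of rank $\dd$ over $R=Z(B)_e$, and $S(B,A)$ is faithfully flat over $R$.
\end{prop}

\begin{proof}
By Lemma \ref{basic} and Theorem \ref{capelli}, $A$ satisfies $\Cp_{g,d_g+1}$, and it does not satisfy $\Cp_{g,d_g}$ if $d_g>0$. So Theorem \ref{capelli} gives the first assertion.

Let $\p$ be a prime of $R$, with residue field $\kappa$. The algebra $B/\p B$ embeds in $B_\kappa=B\otimes_R\kappa$ and spans it. So $B_\kappa$ has the same multilinear identities as $A$. Faithful flatness can be checked at each $\p$. We therefore replace $R$ by $R_\p$, which makes the components free. Proposition \ref{orbit} gives
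$$\I(A)\subseteq\I(B),\qquad\I(A)=\I(B_\kappa).$$

The group scheme $\Gamma=\prod_gGL_{d_g}$ acts on $W=\Spec k[W]$ by change of basis. Let $\mu_A\in W(F)$ and $\mu_B\in W(R)$ be structure constants of $A$ and $B$. The ideal $\I(A)$ is the kernel of the homomorphism $k[W]\to F[\Gamma]$ defined by the orbit map $\gamma\mapsto\gamma\mu_A$. So $Y=\Spec(k[W]/\I(A))$ is integral and $\Gamma$-stable. The orbit map factors as $o:\Gamma_F\to Y$, the point $\mu_B$ lies in $Y(R)$, and
$$\Spec S(B,A)=\Spec R\times_Y\Gamma_F.$$

We show that $o$ is flat. Let $E$ be the fraction field of $F[\Gamma]$ and $\gamma_0\in\Gamma(E)$ the generic point. As $k[Y]\subseteq E$, the map $\gamma_0\mu_A:\Spec E\to Y$ is flat. The action map $\Gamma\times Y\to Y$ is flat, since it is the projection composed with an automorphism. So the composite
$$\Gamma_E\to\Gamma\times Y\to Y,\qquad\gamma\mapsto\gamma\gamma_0\mu_A,$$
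is flat. Up to right translation by $\gamma_0$, this is the faithfully flat map $\Gamma_E\to\Gamma_F$ followed by $o$. Hence $o$ is flat, and $S(B,A)$ is flat over $R$.

Since $\I(B_\kappa)=\I(A)$, the function field of $Y$ also embeds in the fraction field of $\kappa[\Gamma]$. Take a common extension of that field and $E$ over the function field of $Y$. Over it, $A$ and $B_\kappa$ have bases with the same structure constants. So $S(B,A)\otimes_R\kappa\neq0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AP}, conditions $(1)$--$(3)$]
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{isom}. Assume (3). Lemma \ref{basic} gives the correspondence of ideals. Hence the nonzero graded images of $B$ are specializations of $B$, and so they are forms of $A$. Every form has the same identities as $A$, because faithfully flat extensions preserve identities. This proves (1).
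\end{proof}

\section{Generic algebras}

Let $C$ be a subring of $F$. Call a polynomial over $C$ \emph{scalar} if, for every graded Azumaya algebra of rank $\dd$ over a commutative $C$-algebra $T$, all its values lie in $T$. We obtain such polynomials by Razmyslov's method of evaluating central polynomials on multiplication operators (\cite{Raz}; see also \cite{DZ}). For finite $G$ in characteristic zero, $e$-central polynomials were constructed in \cite{Kar}.

\begin{lem}\label{central}
Let $E$ be graded Azumaya of rank $\dd$ over a field which is a $C$-algebra. Let $f_1,\ldots,f_r$ be multilinear nonidentities of $E$ over $C$. There is a multilinear scalar nonidentity $c$ of $E$ which is a consequence of each $f_i$. It can be taken with integer coefficients if the $f_i$ have integer coefficients.
\end{lem}

\begin{proof}
There is a multilinear integer polynomial $\chi$ whose values on $d_e\times d_e$ matrices over any commutative ring are scalar, and which is not an identity over any field \cite[Section 1.4]{Row}. Compositions of multiplications span the endomorphisms of $E_e$. So there are compositions $\phi_1,\phi_2,\ldots$ of multiplications by distinct variables, each preserving the degree $e$ and involving at least one variable, such that $c_0=\chi(\phi_1,\phi_2,\ldots)(1)$ is a nonidentity of $E$. The polynomial $c_0$ is multilinear and scalar.

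Let $y$ be a variable of $c_0$, of degree $h$. As $E$ is graded simple, $E_h$ is spanned by values of polynomials obtained from $f_i$ by successive multiplications by new variables. Substituting a suitable one for $y$ gives a nonidentity $c_i$. Take $c=c_1\cdots c_r$, in disjoint sets of variables.
\end{proof}

Let $(s_\nu)$ be a family of scalar nonidentities of $A$ over $C$. Assume that for each $g$ with $d_g>0$, some $s_\nu$ is a consequence of $\Cp_{g,d_g}$. For each variable $x$ occurring in the $s_\nu$ take a generic element $\xi_x\in A\otimes_FF[t]$. The $\xi_x$ generate a relatively free $C$-algebra $\mathcal A$ of $A$. The $s_\nu(\xi)$ are nonzero elements of $F[t]$, and we put
\begin{equation}\label{construction}
D=F[t][s_\nu(\xi)^{-1}],\qquad\U=\mathcal A[s_\nu(\xi)^{-1}]\subseteq A\otimes_FD,\qquad R=Z(\U)_e.
\end{equation}

\begin{prop}\label{special}
\begin{enumerate}
\item $\U$ is graded Azumaya of rank $\dd$ over $R$.
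\item Let $B$ be graded Azumaya of rank $\dd$ over a commutative $C$-algebra $T$, and suppose it satisfies the multilinear identities of $A$ over $C$. Let $x\mapsto b_x$ be an evaluation in $B$ with all $s_\nu(b)\in T^*$. Then $\xi_x\mapsto b_x$ extends to a homomorphism $\psi:\U\to B$. It maps $R$ into $T$ and induces an isomorphism $\U\otimes_RT\cong B$.
\item $R\subseteq D$ and $\U\otimes_RD\cong A\otimes_FD$. If $C=k$, then $D\cong S(\U,A)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\U$ satisfies the identities of $A$. A graded image satisfying $\Cp_{g,d_g}$ would kill one of the invertible elements $s_\nu(\xi)$. So Theorem \ref{capelli} applies.

(2) By Theorem \ref{multilinear}, $B$ satisfies all identities of $A$. Hence $\psi$ is defined on $\mathcal A$, and it extends to $\U$. Let $\m$ be a maximal ideal of $T$, and let $d_g>0$. The image of $\U$ in $B/\m B$ does not satisfy $\Cp_{g,d_g}$. So $\psi(\U_g)$ spans the $d_g$-dimensional space $B_g/\m B_g$. By Nakayama's lemma $T\psi(\U)=B$. Therefore $\psi(R)\subseteq Z(B)_e=T$. The maps $\U_g\otimes_RT\to B_g$ are surjections between projective modules of equal rank, so they are bijective.

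(3) The first assertions follow from (2) with $B=A\otimes_FD$. For a commutative $F$-algebra $T$, the $F$-homomorphisms $D\to T$ correspond to the evaluations in $A\otimes_FT$ which make all $s_\nu$ invertible. By (2), these correspond to the pairs consisting of a $k$-homomorphism $R\to T$ and a graded isomorphism $\U\otimes_RT\to A\otimes_FT$. Thus $D$ and $S(\U,A)$ represent the same functor.
\end{proof}

\begin{lem}\label{unit}
Let $c$ be a multilinear scalar nonidentity of $A$ over $k$. Let $c^{[m]}$ be the sum of $m+1$ copies of $c$ in disjoint sets of variables, and let $B$ be a form of $A$ over $T$. Then $c^{[m]}$ takes the value $1$ on $B$ for all large $m$. It does so for a given $m$ if $T$ is semilocal, or Noetherian of dimension at most $m$.
\end{lem}

\begin{proof}
The set of values of $c$ on $B$ is closed under multiplication by $T$. So it suffices to find $m+1$ values which generate the unit ideal. The fibres of $B$ are forms of $A$, so no prime of $T$ contains all the values. This gives the first assertion.

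Let $\p_1,\ldots,\p_l$ be pairwise incomparable primes. Choose evaluations $b^j$ with $c(b^j)\notin\p_j$, and elements $t_j\notin\p_j$ lying in all the other $\p_i$. Then $c(\sum_jt_jb^j)$ lies in none of the $\p_j$. This settles the semilocal case. In the Noetherian case choose values $y_0,\ldots,y_m$ successively, with $y_i$ outside the minimal primes over $(y_0,\ldots,y_{i-1})$. Each step lowers the dimension of the quotient until it is the zero ring, so $(y_0,\ldots,y_m)=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts $(1)$--$(5)$]
For each multilinear nonidentity $f$ of $A$ over $k$, Lemma \ref{central} gives a multilinear scalar nonidentity $c_f$ which is a consequence of $f$. Apply \eqref{construction} with $C=k$ to the polynomials $s_f=c_f^{[m]}$, written in pairwise disjoint sets of variables.

No nonzero graded image of $\U$ satisfies $f$, because $s_f(\xi)$ is invertible. So $\U$ satisfies condition (2) of Theorem \ref{AP}. That theorem gives (2), (3), (4) and the first half of (5). Let $B$ be a form as in the second half of (5). By Lemma \ref{unit} there is an evaluation in $B$ with $s_f=1$ for all $f$, and Proposition \ref{special}(2) applies.

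Finally, by Propositions \ref{isom} and \ref{special}(3), the integrally closed domain $D$ is faithfully flat over $R$. Hence $R$ is the intersection of $D$ with the fraction field of $R$, which gives (1).
\end{proof}

\section{Finite dimensional $G$-graded simple algebras}

In this section $A$ is associative and finite dimensional. By the equivalence of (1) and (3) in Theorem \ref{AP}, the forms of $A$ depend only on $Id_k(A)$. So we may assume $F$ is algebraically closed, and use the model $A_0$ of \eqref{model}. Call a multilinear scalar polynomial with integer coefficients \emph{admissible} if it is a consequence of $\Cp_{g,d_g}$ for each of the finitely many $g$ with $d_g>0$. By Lemma \ref{central}, every graded Azumaya algebra of rank $\dd$ over a field which is a $C$-algebra has an admissible nonidentity.

\begin{lem}\label{valuation}
Let $O$ be a valuation ring of an algebraically closed field $L$. Every associative graded Azumaya $O$-algebra of rank $\dd$ is standard. Two such algebras which become isomorphic over $L$ are isomorphic.
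\end{lem}

\begin{proof}
The ring $O$ is henselian with algebraically closed residue field. Let $B$ be such an algebra. Its reduction is standard, say with $g_1=e$. Lift the diagonal matrix units to orthogonal idempotents $e_1,\ldots,e_n\in B_e$ with sum $1$. Each $e_iB_ge_j$ is free of rank at most one, as its reduction shows. In particular $e_iB_ee_i=Oe_i$.

Lift the units of the first row and column to homogeneous $a_i\in e_1Be_i$ and $b_i\in e_iBe_1$. After scaling by a unit, $a_ib_i=e_1$. Then $b_ia_i$ is a nonzero idempotent of $Oe_i$, so it equals $e_i$. Thus the $e_{ij}=b_ia_j$ are homogeneous matrix units. The nonzero components of $e_1Be_1$ are free of rank one and are indexed by $H$. A product of generators is a generator, as one sees in the reduction. So $e_1Be_1$ is a twisted group algebra and $B$ is standard.

Now let $B$ and $B'$ be standard $O$-orders in the same graded $L$-algebra $E$. The diagonal units of each form a complete system of primitive orthogonal idempotents of $E_e$. After renumbering and conjugating $B'$ by a unit of $E_e$, the two systems agree. After conjugating $B'$ by a suitable $\sum\lambda_ie_i$, each matrix unit $e_{1i}$ of $B$ generates the corresponding component of $e_1B'e_i$. Its product with a generator of the opposite component of $e_iB'e_1$ generates $Oe_1$, so $e_{i1}\in B'$ too.

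It remains to compare $e_1Be_1$ and $e_1B'e_1$. Their components of degree $h\in H$ have generators $u$ and $\lambda u$, with $\lambda\in L^*$. The $|H|$th power of each generates $Oe_1$. So $\lambda$ is a unit of $O$, and $B=B'$.
\end{proof}

\begin{prop}\label{fibres}
Let $C$ be a subring of $F$, and let $\kappa$ be a field which is a $C$-algebra. Let $E$ be a graded Azumaya $\kappa$-algebra of rank $\dd$ which satisfies the multilinear identities of $A$ over $C$. Then $E\otimes_\kappa\kappa'\cong A_0\otimes_{C[\zeta]}\kappa'$ for some field $\kappa'\supseteq\kappa$ and some $C$-homomorphism $C[\zeta]\to\kappa'$.
\end{prop}

\begin{proof}
Let $c$ be an admissible nonidentity of $E$. It is also a nonidentity of $A$. Apply \eqref{construction} to the single polynomial $c$. By Proposition \ref{special}, $E\cong\U\otimes_R\kappa$. Let $\p$ be the kernel of $R\to\kappa$, let $L$ be an algebraically closed field containing $D$, and let $O$ be a valuation ring of $L$ dominating $R_\p$. Then $O$ contains $C[\zeta]$. The algebras $\U\otimes_RO$ and $A_0\otimes_{C[\zeta]}O$ both become $A\otimes_FL$ over $L$. By Lemma \ref{valuation} they are isomorphic. Take for $\kappa'$ a common extension of $\kappa$ and the residue field of $O$ over the residue field of $\p$.
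\end{proof}

\begin{proof}[Proof of Theorem \ref{AP}, condition $(4)$]
Condition (2) implies (4), since $A$ does not satisfy $\Cp_{g,d_g}$. Assume (4). By Theorem \ref{capelli}, $B$ is graded Azumaya of rank $\dd$. Each nonzero graded image of $B$ maps onto $B/\m B$ for some maximal ideal $\m$ of $Z(B)_e$. Apply Proposition \ref{fibres} with $C=k$. As $k[\zeta]$ is a field, $B/\m B$ has the same identities as $A_0$, and hence as $A$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part $(6)$]
Let $c$ be an admissible nonidentity of $A$. Apply \eqref{construction} with $C=k$ to the single polynomial $c^{[m]}$, using the algebra $A_0$ over $k(\zeta)$ in place of $A$. The resulting algebra $\U_m$ satisfies condition (4) of Theorem \ref{AP}. So parts (1)--(5) follow for it exactly as before. The assertion about large $m$ follows from Lemma \ref{unit} and Proposition \ref{special}(2).

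The algebra $\U_m$ is finitely generated over $k$ and is a finite $R$-module. So $R$ is affine by the Artin--Tate lemma. The ring $D$ is smooth over $k$, because $k(\zeta)/k$ is finite and separable, and it is faithfully flat over $R$. Regularity descends along faithfully flat maps of Noetherian rings \cite[Theorem 23.7]{Mat}. Hence $R\otimes_k\bar k$ is regular, and $R$ is smooth.
\end{proof}

The same method gives one generic ring for an algebra of characteristic zero and all its reductions.

\begin{thm}\label{integral}
Suppose $F$ has characteristic zero, and let $A_0$ be the model \eqref{model} over $\Z[\zeta]$. There is an $e$-central localization $\U$ of a relatively free graded ring of $A$ which is graded Azumaya over a finitely generated domain and has the following property. A graded algebra $E$ over a field $\kappa$ of any characteristic is a specialization of $\U$ if and only if $E\otimes_\kappa\kappa'\cong A_0\otimes_{\Z[\zeta]}\kappa'$ for some field $\kappa'\supseteq\kappa$ and some homomorphism $\Z[\zeta]\to\kappa'$.
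\end{thm}

\begin{proof}
Take $C=\Z$. Each closed fibre of $A_0$ has an admissible nonidentity. So there are finitely many admissible polynomials $c_1,\ldots,c_l$ whose values on $A_0$ generate the unit ideal. Apply \eqref{construction} to their sum $s$, in disjoint sets of variables. The ring $R\subseteq D$ is a domain, and it is finitely generated by the Artin--Tate lemma. The ``only if'' part is Proposition \ref{fibres}.

Conversely, an algebra $E$ as in the statement is graded Azumaya of rank $\dd$ and satisfies the multilinear identities of $A$ over $\Z$. Some $c_i$ does not vanish on it. Setting the other variables to zero gives a nonzero value of $s$, and Proposition \ref{special}(2) applies.
\end{proof}

We close by deciding when the parameter $m$ can be dispensed with. The negative part is an instance of the failure of versality for nonunipotent groups found by First, Florence and Rosengarten \cite{FFR}. We include a direct proof.

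\begin{thm}\label{nouniversal}
Let $k=F$ be algebraically closed. There is a form of $A$ which specializes to every form of $A$, over every commutative $F$-algebra, if and only if $A\cong F^\alpha H$ with $H$ perfect.
\end{thm}

\begin{proof}
If $A=F^\alpha H$, the graded automorphisms of $A\otimes_FT$ form the group $\Hom(H,T^*)$. It is trivial when $H$ is perfect. By faithfully flat descent every form is then a specialization of $A$.

In all other cases $A$ has a nontrivial grading $A=\bigoplus A^{(i)}$ by $\Z/\ell$, for some prime $\ell$, which is compatible with the $G$-grading. If $n>1$, give $u_h\otimes e_{ij}$ the degree $\delta_{i1}-\delta_{j1}$ modulo $2$. If $n=1$, use a surjection $H\to\Z/\ell$.

Fix $N\geq1$. Let $Y$ be the complement of the incidence divisor in $\mathbb P^N\times(\mathbb P^N)^*$. It is an affine variety and an affine space bundle over $\mathbb P^N$. Let $X=\Spec T$ be the complement of the zero section in the pullback of $\mathcal O(\ell)$ to $Y$. The pullback $\mathcal L$ of $\mathcal O(1)$ to $X$ satisfies $\mathcal L^{\otimes\ell}\cong T$. By homotopy invariance and the localization sequence, the Chow ring of $X$ modulo $\ell$ is $\mathbb F_\ell[\eta]/(\eta^{N+1})$, where $\eta=c_1(\mathcal L)$.

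The algebra $B=\bigoplus_{i=0}^{\ell-1}A^{(i)}\otimes_F\mathcal L^{\otimes i}$ is a form of $A$ over $T$, as we see by extending scalars to $\bigoplus_{i=0}^{\ell-1}\mathcal L^{\otimes i}$. Its total Chern class is represented by the nonconstant polynomial
$$q=\prod_i(1+i\eta)^{\dim A^{(i)}}\in\mathbb F_\ell[\eta].$$
Suppose the $T$-module $B$ is generated by $N$ elements, so that $B\oplus B'\cong T^N$. The total Chern class of $B'$ is represented by a polynomial $q'$ of degree at most $N-\dim A$. Then $qq'\equiv1$ modulo $\eta^{N+1}$ and $\deg qq'\leq N$. Hence $qq'=1$, which is impossible. So the numbers of module generators of the forms of $A$ are unbounded. They are bounded on the specializations of any one form.
\end{proof}

\noindent\emph{Final remarks.} In \cite{AK} the correspondence of ideals is deduced from the fact that $\U$ is Azumaya as an ungraded algebra, and the authors suggest that in positive characteristic one would have to assume $|H|$ invertible. Without such an assumption ungraded Azumaya algebras are indeed unavailable. If $H$ is a nonabelian $p$-group and $F$ has characteristic $p$, then $FH$ is a noncommutative local ring with residue field $F$, so it is not a specialization of an Azumaya algebra. Our theorems nevertheless apply to it.

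The assumption that $B$ is unital cannot be dropped from Theorem \ref{AP}. An infinite direct sum of copies of $A$ satisfies condition (1) there, and it is not a form of $A$.

\end{document}
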